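# Prescribing the ultrafilter number of a singular strong limit cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah obtained from a supercompact cardinal a singular strong limit $\lambda$ with $\mathfrak u_\lambda=\lambda^+$ and $2^\lambda$ arbitrarily large. From the same hypothesis we show that $\mathfrak u_\lambda$ can be any regular cardinal in $(\lambda,2^\lambda]$, with $2^\lambda$ and $\operatorname{cf}\lambda$ prescribed independently. The reaping number $\mathfrak r_\lambda$ takes the same value. At $\aleph_\omega$ we obtain $\mathfrak r_{\aleph_\omega}=\mathfrak u_{\aleph_\omega}=\aleph_{\omega+m}$ and $2^{\aleph_\omega}=\aleph_{\omega+n}$ for all $1\le m\le n<\omega$.

## 1. Introduction

The *ultrafilter number* $\mathfrak u_\lambda$ is the least size of a base, modulo sets of size $<\lambda$, for a uniform ultrafilter on $\lambda$. A set $A$ *splits* $X\in[\lambda]^\lambda$ if $|X\cap A|=|X\setminus A|=\lambda$. The *reaping number* $\mathfrak r_\lambda$ is the least size of a family in $[\lambda]^\lambda$ whose members are not all split by one set. We always have $\lambda<\mathfrak r_\lambda\le\mathfrak u_\lambda\le 2^\lambda$.

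### Previous results

Let $\lambda$ be a singular strong limit cardinal.

* Garti and Shelah [8] bounded $\mathfrak u_\lambda$ from above by two true cofinalities. From a supercompact cardinal they deduced the consistency of $\mathfrak u_\lambda=\lambda^+$ with $2^\lambda$ arbitrarily large.
* Garti, Gitik and Shelah [6] obtained $\mathfrak u_{\aleph_\omega}=\aleph_{\omega+1}<2^{\aleph_\omega}$ from the optimal hypothesis. Benhamou and Jirattikansakul [1] obtained a small ultrafilter number at $\aleph_{\omega_1}$, and at all singular cardinals simultaneously.
* Garti, Magidor and Shelah [7], and Cummings and Morgan [4], constructed ultrafilters of many prescribed characters. This gives only upper bounds for $\mathfrak u_\lambda$.
* The consistency of $\mathfrak u_\lambda>\lambda^+$ was open until 2026, when Wu [16] proved that $\mathfrak u_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$ holds in a model of Gitik [11].

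### New results

**Theorem 1.** Assume GCH and let $\lambda$ be supercompact. Let $\kappa,\chi,\theta$ be infinite cardinals such that
$$\kappa=\operatorname{cf}\kappa<\lambda<\chi=\operatorname{cf}\chi\le\theta\qquad\text{and}\qquad\operatorname{cf}\theta>\lambda .$$
There is a forcing extension, preserving all cardinals $\ge\lambda$ and all cofinalities $>\lambda$, in which $\lambda$ is a strong limit cardinal and
$$\operatorname{cf}\lambda=\kappa,\qquad \mathfrak r_\lambda=\mathfrak u_\lambda=\chi,\qquad 2^\lambda=\theta .$$

**Theorem 2.** Let $1\le m\le n<\omega$. Relative to a supercompact cardinal, it is consistent that $\aleph_\omega$ is a strong limit cardinal and
$$\mathfrak r_{\aleph_\omega}=\mathfrak u_{\aleph_\omega}=\aleph_{\omega+m},\qquad 2^{\aleph_\omega}=\aleph_{\omega+n}.$$

The case $\chi=\lambda^+$ of Theorem 1 gives the consistency result of [8]. The cases $(m,n)=(1,2)$ and $(2,2)$ of Theorem 2 give the values in [6] and [16]; those papers use weaker large cardinals. To my knowledge, each of the following is new for a singular strong limit $\lambda$:

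* $\lambda^+<\mathfrak u_\lambda<2^\lambda$;
* $\mathfrak u_\lambda>\lambda^{++}$;
* $\mathfrak u_\lambda>\lambda^+$ with $\operatorname{cf}\lambda>\omega$;
* $\mathfrak r_\lambda>\lambda^+$.

Apart from the regularity of $\chi$, the restrictions on $\kappa,\chi,\theta$ in Theorem 1 are necessary in ZFC. Singular values of $\mathfrak u_\lambda$ are not treated here.

### Method

We build one model with the following two properties.

**(A)** Any $\theta$ members of $[\lambda]^\lambda$ are split by a single set.

**(B)** There is a uniform ultrafilter $U$ on $\lambda$ such that for every $\mathcal A\in[U]^{\le\theta}$ there is $\mathcal B\in[U]^{\le\lambda}$ such that each member of $\mathcal A$ includes a member of $\mathcal B$.

Every value of $\chi$ then occurs in an intermediate model. The main new argument is the proof of (A) in Section 5.

Several ingredients have precedents. Cutting a long construction at a point of chosen cofinality comes from [5, 8, 2]. Prescribing values of generic functions in an ultrapower goes back to Woodin and to Gitik and Sharon [12]. The ultrafilter in (B) has the general shape of the one in [8]. Parity colourings are used for lower bounds in [15, 16].

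We write $q\le p$ when $q$ is stronger than $p$. For a normal measure $W$, the ultrapower embedding is $j_W:V\to M_W$. Sums of colours are taken modulo $2$.

## 2. Passing to intermediate models

**Lemma 2.1.** Suppose $\theta^\lambda=\theta$. Let $\mathbb P$ be $\lambda^+$-c.c. and force that $\lambda$ is a strong limit cardinal satisfying (A) and (B). Let $\chi$ be regular with $\lambda<\chi\le\theta$. Then $\mathbb P$ has a complete suborder $\mathbb P_\chi$ such that, for every generic $G\subseteq\mathbb P$, the model $V'=V[G\cap\mathbb P_\chi]$ satisfies $\mathfrak r_\lambda=\mathfrak u_\lambda=\chi$ and $2^\lambda=\theta$. Moreover, $V'$ and $V[G]$ have the same bounded subsets of $\lambda$ and agree on $\operatorname{cf}\lambda$.

*Proof.* Let $\dot U$ name a witness to (B), and let $\Omega$ be a large regular cardinal. Choose an increasing chain $\langle N_\xi:\xi<\chi\rangle$ of elementary submodels of $H(\Omega)$ with
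$$|N_\xi|=\theta,\qquad {}^\lambda N_\xi\subseteq N_\xi,\qquad N_\xi\in N_{\xi+1},\qquad \theta\cup\{\theta,\mathbb P,\dot U\}\subseteq N_0 .$$
Its union $N$ is closed under $\lambda$-sequences. Put $\mathbb P_\chi=\mathbb P\cap N$.

By elementarity, $\mathbb P_\chi$ and $\mathbb P$ agree about compatibility. A maximal antichain of $\mathbb P_\chi$ has size $\le\lambda$, so it belongs to $N$ and is maximal in $\mathbb P$. Thus $\mathbb P_\chi$ is a complete suborder. Likewise, the nice $\mathbb P_\chi$-names for subsets of $\lambda$ are exactly the nice $\mathbb P$-names for subsets of $\lambda$ that lie in $N$.

Let $P_\xi$ be the set of interpretations of such names in $N_\xi$. The sequence $\langle P_\xi:\xi<\chi\rangle$ belongs to $V'$, and its union is $\mathcal P(\lambda)^{V'}$. Hence $2^\lambda\le\theta$ in $V'$. By (A), $N$ contains a $\theta$-sequence of names for distinct subsets of $\lambda$. Since $\theta\subseteq N$, we get $2^\lambda=\theta$ in $V'$.

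For each nice name $\dot A\in N$, some maximal antichain included in $N$ decides "$\dot A\in\dot U$". So $U'=U\cap V'$ belongs to $V'$ and is a uniform ultrafilter there.

The model $N_{\xi+1}$ contains a name for $P_\xi$. By elementarity it contains:

* a nice name for a set splitting every member of $P_\xi\cap[\lambda]^\lambda$;
* a $\lambda$-sequence of nice names enumerating a family $\mathcal B_\xi$ that witnesses (B) for $U\cap P_\xi$.

In $V'$ the cardinal $\chi$ is regular, so any fewer than $\chi$ subsets of $\lambda$ lie in one $P_\xi$. Hence $\mathfrak r_\lambda\ge\chi$. Also $\bigcup_{\xi<\chi}\mathcal B_\xi\in V'$ is a base for $U'$, so $\mathfrak u_\lambda\le\chi$.

Finally, in $V[G]$ one subset of $\lambda$ codes all bounded subsets of $\lambda$ together with a cofinal set of least order type. The model $N$ contains a nice name for such a code. ∎

## 3. Rich measures

Fix $\kappa,\lambda,\theta$ as in Theorem 1. First perform Laver's preparation [13] above $\kappa$, and call the result $V$. In $V$, GCH holds at and above $\lambda$, so $\theta^\lambda=\theta$. The cardinal $\lambda$ remains supercompact after any $\lambda$-directed closed forcing.

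Let $\mathbb A$ consist of the partial functions $\theta^+\times\lambda\to V_\lambda$ of size $<\lambda$. It is $\lambda$-directed closed and $\lambda^+$-c.c. Let $G\subseteq\mathbb A$ be generic, and put $V^*=V[G]$. In $V^*$, the cardinal $\lambda$ is supercompact and $2^\lambda=2^\theta=\theta^+$. **Until Section 7 we work in $V^*$.**

Put $\tau(\alpha)=(2^\alpha)^+$.

**Definition 3.1.** A normal measure $W$ on $\lambda$ is *rich* if the following hold.

**(R1)** Every subset of $j_W(V_\lambda)$ of size $\le\theta$ belongs to $j_W(V_\lambda)$.

**(R2)** For $\tau_W=\tau(\lambda)^{M_W}$, the algebra $\mathcal P(\tau_W)\cap M_W$ has a nonprincipal ultrafilter $\mathcal U\in V^*$ that is closed under intersections of $\theta$ of its members.

**Lemma 3.2.** For every $X\subseteq\mathcal P(\lambda)$ there is a rich $W$ with $X\in M_W$. If $\theta=\lambda^{+n}$ with $n<\omega$, we may also require that $2^\alpha=\alpha^{+n+1}$ for $W$-almost all $\alpha$.

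*Proof.* Take $j:V^*\to M$ with critical point $\lambda$, with $j(\lambda)>\theta^+$, and with $M$ closed under $\theta^+$-sequences. Write $M=M_0[j(G)]$, where $j\restriction V:V\to M_0$. The set $j(V_\lambda)$ lies in $M_0$ and contains all its subsets of size $\le\theta^+$. Put $F_\xi(\alpha)=(\bigcup G)(\xi,\alpha)$.

For a partial function $e:\theta^+\to j(V_\lambda)$, let
$$q_e=\{((j(\xi),\lambda),e(\xi)):\xi\in\operatorname{dom}e\}.$$
This set lies in $M$. Since $j(\mathbb A)$ is $j(\lambda)$-closed in $M_0$, it lies in $M_0$ and is a condition in $j(\mathbb A)$. Overwriting $j(G)$ by $q_e$ gives an $M_0$-generic $G_e$ with $M_0[G_e]=M$.

Conditions in $j[G]$ have domains inside $j[\theta^+]\times\lambda$, so $j[G]\subseteq G_e$. Therefore $j\restriction V$ lifts to $j_e:V^*\to M$ with $j_e(G)=G_e$, and
$$j_e(F_\xi)(\lambda)=e(\xi)\qquad(\xi\in\operatorname{dom}e).$$
For $f\in V[G\restriction\xi]$, the value $j_e(f)$ depends only on $e\restriction\xi$.

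Define a total $e$ by recursion. Put $e(0)=X$, and for $0<\xi<\theta^+$ put
$$e(\xi)=\{j_{e\restriction\xi}(f)(\lambda): f\in V[G\restriction\xi],\ f:\lambda\to V_\lambda\}.$$
For $\xi>0$ this set has size $\le\theta$, so it belongs to $j(V_\lambda)$.

Let $W$ be the normal measure derived from $j_e$, and let $k:M_W\to M$ be the factor map. By the chain condition, $k[j_W(V_\lambda)]$ is the increasing union of the $e(\xi)$ for $\xi>0$. Every $e(\xi)$ belongs to $\operatorname{ran}k$.

The map $k$ fixes each subset of $\lambda$. Hence $k^{-1}(X)=X$, so $X\in M_W$. Since $M\models 2^\lambda=\theta^+$, it also follows that $k$ fixes every ordinal $\le\theta^+$. The last assertion of the lemma holds because $M$ computes cardinals correctly up to $\theta^+$.

*(R1).* Let $Y\subseteq j_W(V_\lambda)$ have size $\le\theta$. Then $k[Y]\subseteq e(\xi)$ for some $\xi>0$. The set $\mathcal P(e(\xi))$ belongs to $\operatorname{ran}k$ and has size $\le\theta^+$ in $M$, so it is included in $\operatorname{ran}k$. Thus $k[Y]=k(Y')$ for some $Y'\in j_W(V_\lambda)$, and necessarily $Y'=Y$.

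*(R2).* We have $k(\tau_W)=\theta^{++}$, whereas $|\tau_W|\le|j_W(\lambda)|=\theta^+$. Choose $x\in k(\tau_W)\setminus k[\tau_W]$, and put
$$\mathcal U=\{A\in\mathcal P(\tau_W)\cap M_W:x\in k(A)\}.$$
This is a nonprincipal ultrafilter. By (R1), any $\theta$-sequence of its members lies in $M_W$. Since $k$ fixes the ordinals $\le\theta$, it commutes with the intersection of such a sequence. ∎

## 4. Two Prikry-type forcings

We use Magidor forcing $\mathbb M$ for Theorem 1; for $\kappa=\omega$ it is Prikry forcing. For Theorem 2 we use Woodin's Prikry forcing with guided Lévy collapses, denoted $\mathbb L$. We present them in a common format.

Let $\eta=1$ if $\kappa=\omega$, and $\eta=\kappa$ otherwise. By Lemma 3.2, choose rich measures $W_i$ for $i<\eta$ with $\langle W_{i'}:i'<i\rangle\in M_{W_i}$. Put $\mathcal W=\bigcap_{i<\eta}W_i$.

These measures form the top of a coherent sequence. That is, there is a set $A^*\in\mathcal W$ of inaccessibles above $\kappa$ with the following properties. Each $\alpha\in A^*$ carries a sequence $\vec W^\alpha=\langle W_i^\alpha:i<o(\alpha)\rangle$ of normal measures concentrating on $A^*\cap\alpha$, where $o(\alpha)<\eta$. The function $\beta\mapsto\vec W^\beta$ represents $\vec W^\alpha\restriction i$ modulo $W_i^\alpha$. The same holds at $\alpha=\lambda$, with $W^\lambda_i=W_i$.

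To obtain this, choose representing functions on disjoint measure-one sets, and discard the points where the requirements fail, repeating $\omega$ times. Note that $W_i$ concentrates on $\{\alpha:o(\alpha)=i\}$.

In both forcings a *block* is a pair $b=(\alpha,x)$, whose *height* is $\alpha\in A^*$. A *stem* is a finite sequence $s=\langle(\alpha_0,x_0),\dots,(\alpha_r,x_r)\rangle$, where $\alpha_0=\kappa$ and the later entries are blocks of increasing heights. We write $\operatorname{ht}(s)=\alpha_r$. The remaining requirements are as follows.

**The forcing $\mathbb M$.**

* In a block, $x\subseteq A^*\cap\alpha$ belongs to every $W_i^\alpha$, and $x=\emptyset$ if $o(\alpha)=0$. We strengthen a block by shrinking $x$.
* In a stem, $x_0=\emptyset$ and $x_{l+1}\cap(\alpha_l+1)=\emptyset$.
* $t\preceq s$ means that $\operatorname{ht}(t)=\operatorname{ht}(s)$, that $t$ contains a strengthening of each block of $s$, and that every other block $(\alpha,x)$ of $t$ satisfies $x\cup\{\alpha\}\subseteq x_l$, where $(\alpha_l,x_l)$ is the first block of $s$ above $\alpha$.
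* A *constraint* is a set $Z\in\mathcal W$ with $Z\subseteq A^*$. We strengthen it by shrinking it. A block $(\alpha,x)$ *obeys* $Z$ if $x\cup\{\alpha\}\subseteq Z$.

**The forcing $\mathbb L$.** Here $\kappa=\omega$ and $o(\alpha)=0$ for all $\alpha\in A^*$. Put $\mathbb C_\alpha=\operatorname{Col}(\tau(\alpha)^+,{<}\lambda)$ and $\mathbb C=[\alpha\mapsto\mathbb C_\alpha]_{W_0}$.

The maximal antichains of $\mathbb C$ in $M_{W_0}$ belong to $j_{W_0}(V_\lambda)$, so there are at most $\theta^+$ of them. By (R1), $\mathbb C$ is $\theta^+$-closed in $V^*$. We may therefore fix an $M_{W_0}$-generic $K\subseteq\mathbb C$ in $V^*$.

* In a block, $x\in\mathbb C_\alpha$. We strengthen a block by extending $x$.
* In a stem, $x_0\in\operatorname{Col}(\omega_1,{<}\lambda)$ and $x_l\in V_{\alpha_{l+1}}$ for $l<r$.
* $t\preceq s$ means that $t$ has the same heights as $s$ and extends each $x_l$.
* A *constraint* is a function $Z$ on a $W_0$-large subset of $A^*$, with $Z(\alpha)\in\mathbb C_\alpha$ and $[Z]_{W_0}\in K$. We strengthen it by shrinking its domain and extending its values. A block $(\alpha,x)$ *obeys* $Z$ if $\alpha\in\operatorname{dom}Z$ and $x\le Z(\alpha)$.

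From now on $\mathbb R$ is either forcing. Its conditions are the pairs $(s,Z)$ of a stem and a constraint. We put $(t,Z')\le(s,Z)$ if $Z'$ strengthens $Z$ and
$$t=s'{}^\frown b_1{}^\frown\cdots{}^\frown b_r\qquad(r\ge0),$$
where $s'\preceq s$ and every $b_l$ obeys $Z$. Let $\dot C$ name the set of heights of blocks occurring in the generic filter. Write $s\Vdash^*\varphi$ if some condition with stem $s$ forces $\varphi$.

We use the following standard facts. For $\mathbb M$ see [14] and [10, Section 5]. For $\mathbb L$ see [9, 3].

**(F1)** If $s^\frown b$ is a stem and $b$ has height $\alpha$, then $s\in V_\alpha$. If also $t\preceq s$, $t\in V_\alpha$, and $b'$ strengthens $b$, then $t^\frown b'$ is a stem and $t^\frown b'\preceq s^\frown b$.

**(F2)** Fewer than $\lambda$ constraints have a common strengthening. In particular, $\mathbb R$ is $\lambda^+$-c.c. Given $A\in\mathcal W$, any constraint can be strengthened to a $Z$ such that $(s,Z)\Vdash\dot C\setminus(\operatorname{ht}(s)+1)\subseteq A$ for all $s$.

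**(F3)** (Prikry property.) Every sentence is decided by an extension of $(s,Z)$ whose stem is $\preceq s$.

**(F4)** In the extension, $C$ is cofinal in $\lambda$ of order type $\kappa$, and $\lambda$ is a strong limit cardinal of cofinality $\kappa$. For $\mathbb L$, the surviving infinite cardinals below $\lambda$ are $\omega$, $\omega_1$, and those in the intervals $[\alpha,\tau(\alpha)^+]$ for $\alpha\in C$.

We also need two forms of normality.

**Lemma 4.1.** Given a constraint $Z_s$ for every stem $s$, there is a constraint $Z$ such that, whenever $s^\frown b$ is a stem and $b$ obeys $Z$, the block $b$ obeys $Z_s$. Consequently $(s,Z)$ forces everything that $(s,Z_s)$ forces.

*Proof.* For $\mathbb M$, take $Z=\{\beta\in A^*:\beta\in Z_s\text{ for all stems }s\in V_\beta\}$. This works because, if $s^\frown(\alpha,x)$ is a stem, then $s\in V_\beta$ for every $\beta\in x\cup\{\alpha\}$.

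For $\mathbb L$, the $\lambda$ conditions $[Z_s]$ form a set in $M_{W_0}$. By closure and genericity they have a lower bound $[Z]\in K$. Restrict $Z$ to the diagonal intersection of the sets $\{\alpha\in\operatorname{dom}Z_s:Z(\alpha)\le Z_s(\alpha)\}$.

For the last assertion, let an extension of $(s,Z)$ have stem $s'{}^\frown b_1{}^\frown\cdots{}^\frown b_r$. Each $s^\frown b_l$ is a stem, so each $b_l$ obeys $Z_s$. Hence this extension is compatible with $(s,Z_s)$. ∎

A set of blocks is *open* if it is closed under strengthening. An *$i$-selector* is a function $\mathbf b$ that assigns a block of height $\alpha$ to $W_i$-almost every $\alpha$ and has the following property: for each constraint $Z$ and $W_i$-almost every $\alpha$, some strengthening of $\mathbf b(\alpha)$ obeys $Z$.

**Lemma 4.2.** Let $D$ be an open set of blocks. Either some constraint is obeyed by no member of $D$, or for some $i<\eta$ there is an $i$-selector with values in $D$.

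*Proof.* Suppose the first alternative fails.

For $\mathbb M$, the set of heights of members of $D$ meets every set in $\mathcal W$, so it belongs to some $W_i$. For each such height choose $\mathbf b(\alpha)=(\alpha,x_\alpha)\in D$. Given $Z$, coherence shows that $(\alpha,x_\alpha\cap Z)$ is a block obeying $Z$ for $W_i$-almost all $\alpha$.

For $\mathbb L$, the set $D^*=[\alpha\mapsto\{x:(\alpha,x)\in D\}]_{W_0}$ is open in $\mathbb C$. Some $[Z]\in K$ either belongs to $D^*$ or has no extension in $D^*$. The latter would give the first alternative. So $\mathbf b(\alpha)=(\alpha,Z(\alpha))$ lies in $D$ almost everywhere. It is a selector because $K$ is a filter. ∎

## 5. Splitting $\theta$ sets at once

**Proposition 5.1.** $\mathbb R$ forces (A).

Every member of $[\lambda]^\lambda$ can be partitioned into $\lambda$ sets of size $\lambda$. So it suffices to prove the following: given names $\dot X_\xi$ $(\xi<\theta)$ for members of $[\lambda]^\lambda$, there is a name for a colouring $\lambda\to2$ that is forced to be nonconstant on each $\dot X_\xi$.

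We describe potential elements of these sets by terms that are evaluated at points of $C$. Richness lets us reverse the evaluations. The colour of an ordinal is computed along the reversed path.

### Terms

Let $T_0=\lambda$. Given $T_n$ and $i<\eta$, choose one representative $f$ from each $W_i$-equivalence class of functions $\lambda\to T_n$ that are not almost everywhere constant. Let $T_{n+1}$ consist of all the resulting pairs $(i,f)$.

The sets $T_n$ are pairwise disjoint. Their union $T$, the set of *terms*, has size $\le2^\lambda$. Fix an injection $z\mapsto\bar z$ from $T$ into $\mathcal P(\lambda)$.

Let $f$ be a $T$-valued function defined $W_i$-almost everywhere. If $f$ is almost everywhere equal to a constant $z$, put $\lim_i f=z$. Otherwise let $\lim_i f$ be the unique term $(i,f')$ with $f'=f$ almost everywhere; it exists by countable completeness. The map $\lim_i$ is at most two-to-one on equivalence classes.

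Fix for now one name $\dot X$ for a member of $[\lambda]^\lambda$. For a stem $s$, put
$$Y_0(s)=\{\beta<\lambda:s\Vdash^*\beta\in\dot X\}.$$
Let $Y_{n+1}(s)$ consist of all terms $\lim_i f$ such that, for some $i$-selector $\mathbf b$ and $W_i$-almost all $\alpha$,
$$s^\frown\mathbf b(\alpha)\text{ is a stem}\quad\text{and}\quad f(\alpha)\in Y_n(s^\frown\mathbf b(\alpha)).$$
Put $Y(s)=\bigcup_nY_n(s)$. Induction on $n$, using (F1), gives
$$t\preceq s\ \Longrightarrow\ Y_n(s)\subseteq Y_n(t).\tag{1}$$
By countable completeness, for every $i$-selector $\mathbf b$,
$$f(\alpha)\in Y(s^\frown\mathbf b(\alpha))\text{ for $W_i$-almost all }\alpha\ \Longrightarrow\ \lim\nolimits_i f\in Y(s).\tag{2}$$
Call $s$ *fat* for $\dot X$ if $|Y(s)|=2^\lambda$.

**Lemma 5.2.** For every stem $s$ there is a fat $t\preceq s$.

*Proof.* We first find a constraint $Z$ such that, for every stem $t^\frown b$ in which $b$ obeys $Z$ and has height $\alpha$:

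(i) if $t$ is not fat, then $|Y(t^\frown b)|<\lambda$;

(ii) $Y(t^\frown b)\subseteq Y(t)\cup\{f(\alpha):(i,f)\in Y(t)\}$.

Fix $t$. By (1), the blocks violating (i) form an open set, and so do those violating (ii). By Lemmas 4.1 and 4.2, it suffices to show that neither set includes the range of an $i$-selector $\mathbf b$.

Suppose the blocks $\mathbf b(\alpha)$ violate (i). Choose injections $g_\alpha:\mathcal P(\alpha)\to Y(t^\frown\mathbf b(\alpha))$. The functions $\alpha\mapsto g_\alpha(a\cap\alpha)$, for $a\subseteq\lambda$, are pairwise inequivalent modulo $W_i$. By (2), their limits give $2^\lambda$ members of $Y(t)$. So $t$ is fat, a contradiction.

Suppose the blocks $\mathbf b(\alpha)$ violate (ii). Choose $g(\alpha)\in Y(t^\frown\mathbf b(\alpha))$ outside the right side of (ii). By (2), $\lim_i g\in Y(t)$. By the definition of $\lim_i$, the value $g(\alpha)$ then lies in that right side for almost all $\alpha$, a contradiction.

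So $Z$ exists. Now suppose no $t\preceq s$ is fat, and take a generic filter containing $(s,Z)$. Let $\rho<\rho'$ be the first two points of $C$ above $\operatorname{ht}(s)$. In $V^*$, form
$$Y^*=\bigcup\{Y(u):u\in V_{\rho'}\text{ is a stem and }|Y(u)|<\lambda\}.$$
Since $\lambda$ is inaccessible in $V^*$, we have $|Y^*|<\lambda$.

Let $\beta\in X$. Some condition in the generic filter forces $\beta\in\dot X$ and has stem $t^\frown b_1{}^\frown\cdots{}^\frown b_r$, where $t\preceq s$, all $b_l$ obey $Z$, and $b_1,b_2$ have heights $\rho,\rho'$. By (i), $Y(t^\frown b_1)\subseteq Y^*$. By repeated use of (ii), $\beta$ is obtained from a member of $Y^*$ by finitely many evaluations at points of $C$.

Thus $|X|\le|Y^*|\cdot\kappa<\lambda$, a contradiction. ∎

### Reversing the evaluations

Write $Y^\xi$ and $Y^\xi_n$ for the sets associated with $\dot X_\xi$. Consider the triples $(\xi,t,\delta)$ such that $\xi<\theta$, the stem $t$ is fat for $\dot X_\xi$, and $\delta<\lambda$. There are at most $\theta$ of them, while $2^\lambda>\theta$ and $2^{|\delta|}<\lambda$. So we can recursively choose, for each triple, two terms
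$$z^0,z^1\in Y^\xi(t)\setminus T_0\quad\text{with}\quad \overline{z^0}\cap\delta=\overline{z^1}\cap\delta,\tag{3}$$
in such a way that no term is chosen twice.

Define $d:T\to2$ to be $1$ on the terms chosen as $z^1$, and $0$ elsewhere. In particular, $d$ vanishes on $T_0$. For $z=(i,f)$, let $\epsilon(z)$ be the $W_i$-almost everywhere value of $d(z)+d(f(\alpha))$.

Choose $S\subseteq T$ of size $\le\theta$ that contains all the chosen terms and satisfies $\operatorname{ran}f\subseteq S$ whenever $(i,f)\in S$.

**Lemma 5.3.** There are a function $\gamma:\lambda\to\lambda$ and partial functions $h_\alpha:\mathcal P(\gamma(\alpha))\to\mathcal P(\alpha)\times2$, for $\alpha<\lambda$, with the following properties. For each $i<\eta$ and $z\in S$, for $W_i$-almost all $\alpha$:

**(D1)** $\bar z\cap\gamma(\alpha)\notin\operatorname{dom}h_\alpha$.

**(D2)** If $z=(i,f)$, then $h_\alpha\big(\overline{f(\alpha)}\cap\gamma(\alpha)\big)=(\bar z\cap\alpha,\epsilon(z))$.

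*Proof.* The measures concentrate on disjoint sets, so we may treat each $i$ separately. Put $j=j_{W_i}$, and consider the following subsets of $j(\lambda)$:
$$j(\bar z)\quad(z\in S),\qquad\qquad a_z=[\alpha\mapsto\overline{f(\alpha)}]_{W_i}\quad(z=(i,f)\in S).$$
They are pairwise distinct, because the functions $f$ represent distinct nonconstant classes.

By (R1), $\operatorname{cf}(j(\lambda))>\theta$. So these sets have pairwise distinct intersections with some $\gamma^*<j(\lambda)$. Define a function $h^*$, whose domain consists exactly of the sets $a_z\cap\gamma^*$, by
$$h^*(a_z\cap\gamma^*)=(\bar z,\epsilon(z)).$$
By (R1), $h^*\in M_{W_i}$. Let $\gamma$ and $\alpha\mapsto h_\alpha$ represent $\gamma^*$ and $h^*$. Since $\alpha\mapsto\bar z\cap\alpha$ represents $\bar z$, both assertions follow from Łoś's theorem. ∎

### The colouring

Say that $\alpha$ is *active* for $a\subseteq\lambda$ if $a\cap\gamma(\alpha)\in\operatorname{dom}h_\alpha$. By (D1) and (F2):

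$(*)$ Given $z\in S$ and a condition with stem $t$, we can strengthen its constraint so that it forces that no point of $\dot C$ above $\operatorname{ht}(t)$ is active for $\bar z$.

In the extension, define $w(a,\delta)\in2$, for $a\subseteq\lambda$ and $\delta\le\lambda$, by recursion on $\delta$. If there is a largest $\alpha\in C\cap\delta$ that is active for $a$, write $h_\alpha(a\cap\gamma(\alpha))=(a',\varepsilon)$ and put
$$w(a,\delta)=\varepsilon+w(a',\alpha).$$
Otherwise put $w(a,\delta)=0$. For fixed $\delta$, the value $w(a,\delta)$ depends only on $a\cap\sup\gamma[\delta]$.

Define $c:T\to2$ by $c(z)=w(\bar z,\lambda)$. Our colouring is the restriction of $c$ to $T_0=\lambda$.

**Lemma 5.4.** Let $z\in S\cap Y^\xi_n(t)$, and let $p$ have stem $t$. There are $q\le p$ and $\beta<\lambda$ such that
$$q\Vdash\ \beta\in\dot X_\xi\ \text{ and }\ \dot c(\beta)=\dot c(z)+d(z).$$

*Proof.* We use induction on $n$. For $n=0$, take $\beta=z$ and use (F2) and $d(z)=0$.

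Suppose $z=\lim_i f\in Y^\xi_{n+1}(t)$, as witnessed by the $i$-selector $\mathbf b$. Write $p=(t,Z)$.

First suppose $f$ is almost everywhere equal to $z$. Choose $\alpha$ such that $z\in Y^\xi_n(t^\frown\mathbf b(\alpha))$ and some strengthening $b'$ of $\mathbf b(\alpha)$ obeys $Z$. By (1), the induction hypothesis applies to $z$ and $(t^\frown b',Z)\le p$.

Otherwise we may assume $z=(i,f)$. By $(*)$, assume that $p$ forces that no point of $\dot C$ above $\operatorname{ht}(t)$ is active for $\bar z$. Choose $\alpha$ such that, with $z'=f(\alpha)$:

* $\gamma[\alpha]\subseteq\alpha$, and (D2) holds for $z$ at $\alpha$;
* $\epsilon(z)=d(z)+d(z')$;
* $z'\in Y^\xi_n(t^\frown\mathbf b(\alpha))$;
* some strengthening $b'$ of $\mathbf b(\alpha)$ obeys $Z$.

Each requirement holds $W_i$-almost everywhere. Since $z'\in S$, by $(*)$ there is $p'\le p$ with stem $t^\frown b'$ which forces that no point of $\dot C$ above $\alpha$ is active for $\overline{z'}$. By (D2), $\alpha$ is then the largest point of $\dot C$ active for $\overline{z'}$. So $p'$ forces
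$$\dot c(z')=\epsilon(z)+\dot w(\bar z\cap\alpha,\alpha)=\epsilon(z)+\dot w(\bar z,\alpha)=\epsilon(z)+\dot c(z).$$
The second equality uses $\gamma[\alpha]\subseteq\alpha$. The third holds because no point of $\dot C\setminus\alpha$ is active for $\bar z$.

Hence $p'$ forces $\dot c(z')+d(z')=\dot c(z)+d(z)$. By (1), the induction hypothesis applies to $z'$ and $p'$, and it gives the conclusion. ∎

*Proof of Proposition 5.1.* Suppose $(s,Z)$ forces that $\dot c$ has constant value $v$ on $\dot X_\xi$. By Lemma 5.2, take $t\preceq s$ that is fat for $\dot X_\xi$. Put $\delta=\sup\gamma[\operatorname{ht}(t)+1]$, and let $z^0,z^1$ be the terms chosen in (3) for $(\xi,t,\delta)$.

By $(*)$, strengthen $Z$ so that $(t,Z)$ forces that no point of $\dot C$ above $\operatorname{ht}(t)$ is active for $\overline{z^0}$ or $\overline{z^1}$. These two sets agree below $\delta$, so $(t,Z)$ forces $\dot c(z^0)=\dot c(z^1)$. By (F3), an extension $p$ with stem $t'\preceq t$ decides this common value, say as $v'$.

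By (1), both terms lie in $Y^\xi(t')$. Since $d(z^\ell)=\ell$, Lemma 5.4 gives, for each $\ell<2$, an extension of $p$ forcing that some element of $\dot X_\xi$ has colour $v'+\ell$. One of these colours differs from $v$, a contradiction. ∎

## 6. The ultrafilter

Let $\mathcal U$ witness (R2) for $W_0$. Let $\mathcal F\in V^*$ be the set of functions $f$ on $\lambda$ with $f(\alpha)\subseteq\tau(\alpha)$ and $[f]_{W_0}\in\mathcal U$. By (R2), every member of $\mathcal U$ has size $>\theta$. So each $f\in\mathcal F$ satisfies $|f(\alpha)|\ge\alpha$ for $W_0$-almost all $\alpha$.

Put $C_0=\{\alpha\in C:o(\alpha)=0\}$. By genericity, $C_0$ is cofinal in $\lambda$, and every member of $W_0$ includes a final segment of $C_0$.

**Lemma 6.1.** For every name $\dot X$ for a subset of $\lambda\times\lambda$ there is $f\in\mathcal F$ for which the following is forced: for all sufficiently large $\alpha\in\dot C_0$, the set $\{\alpha\}\times f(\alpha)$ is included in or disjoint from $\dot X$.

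*Proof.* Let $\varphi_1(\alpha,\zeta)$ be the sentence "$(\alpha,\zeta)\in\dot X$", and let $\varphi_0(\alpha,\zeta)$ be its negation. For a stem $u$ of height $\alpha$ and $\ell<2$, put
$$X_\ell(u)=\{\zeta<\tau(\alpha):u\Vdash^*\varphi_\ell(\alpha,\zeta)\}.$$
By (F2) and Lemma 4.1, there is a constraint $Z$ such that for every stem $u$,
$$(u,Z)\Vdash\varphi_\ell(\operatorname{ht}(u),\zeta)\quad\text{for all }\ell<2\text{ and }\zeta\in X_\ell(u).\tag{4}$$

We can strengthen $Z$ so that the following also holds. If $t^\frown b$ is a stem, and $b$ obeys $Z$ and has height $\alpha$ with $o(\alpha)=0$, then $X_\ell(t^\frown b)$ depends only on $\ell,t,\alpha$. Denote this set by $X_\ell(t,\alpha)$.

For $\mathbb M$ this is automatic, since there is only one block of such a height. For $\mathbb L$, consider the $x\in\mathbb C_\alpha$ such that extending $x$ changes none of the sets $X_\ell(t^\frown(\alpha,x))$, for $t\in V_\alpha$ and $\ell<2$. These sets can only grow as $x$ is extended. There are $\tau(\alpha)$ triples $(t,\ell,\zeta)$ to consider, and $\mathbb C_\alpha$ is $\tau(\alpha)^+$-closed. So such $x$ form a dense open set. By genericity of $K$, we may take each $Z(\alpha)$ in this set.

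There are $\lambda$ stems. By (R2), choose $f\in\mathcal F$ such that $[f]$ is included in or disjoint from each $[\alpha\mapsto X_\ell(t,\alpha)]_{W_0}$. By normality, $W_0$-almost all $\alpha$ satisfy:
$$f(\alpha)\ne\emptyset,\text{ and }f(\alpha)\text{ is included in or disjoint from }X_\ell(t,\alpha)\text{ for all stems }t\in V_\alpha\text{ and }\ell<2.\tag{5}$$
Strengthen $Z$ so that (5) holds whenever $o(\alpha)=0$ and some block of height $\alpha$ obeys $Z$.

Fix a stem $s$. Let $q\le(s,Z)$ have stem $t^\frown b^\frown v$, where $b$ has height $\alpha>\operatorname{ht}(s)$ and $o(\alpha)=0$. Pick $\zeta\in f(\alpha)$. By (F3), $\zeta\in X_\ell(t'{}^\frown b')$ for some $\ell<2$, some $t'\preceq t$, and some strengthening $b'$ of $b$.

Both $b$ and $b'$ obey $Z$, so $X_\ell(t'{}^\frown b')=X_\ell(t'{}^\frown b)$. By (5), this set includes $f(\alpha)$. Replacing $t$ by $t'$ in $q$ gives a common extension of $q$ and $(t'{}^\frown b,Z)$. By (4), it forces $\varphi_\ell(\alpha,\zeta')$ for every $\zeta'\in f(\alpha)$.

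By density, $(s,Z)$ forces the desired conclusion for all $\alpha\in\dot C_0$ above $\operatorname{ht}(s)$. Every condition is compatible with some $(s,Z)$, so the lemma follows. ∎

**Proposition 6.2.** $\mathbb R$ forces (B).

*Proof.* It suffices to construct the ultrafilter on $\lambda\times\lambda$. In the extension, let $E$ be an ultrafilter on $C_0$ containing its final segments. Then $|E|\le2^\kappa<\lambda$. For $f\in\mathcal F$ and $e\in E$, put
$$B(f,e)=\bigcup_{\alpha\in e}\{\alpha\}\times f(\alpha).$$
These sets have size $\lambda$, and the family of them is closed under finite intersections. Let $U$ be the uniform filter they generate.

Let $\langle\dot X_\xi:\xi<\theta\rangle\in V^*$ be a sequence of names for subsets of $\lambda\times\lambda$. In $V^*$, choose $f_\xi$ for $\dot X_\xi$ by Lemma 6.1. By (R2), choose $f\in\mathcal F$ with $[f]\subseteq[f_\xi]$ for all $\xi<\theta$.

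For each $\xi$ and all sufficiently large $\alpha\in C_0$, the set $\{\alpha\}\times f(\alpha)$ is included in or disjoint from $X_\xi$. One of these alternatives holds on a set $e\in E$. So $B(f,e)$ is included in or disjoint from $X_\xi$.

It follows that $U$ is an ultrafilter. It also follows that every $X_\xi\in U$ includes a member of the single family $\{B(f,e):e\in E\}\subseteq U$, which has size $<\lambda$. ∎

## 7. Proofs of the theorems

*Proof of Theorem 1.* Work in the Laver-prepared model $V$, where $\theta^\lambda=\theta$. The forcing $\mathbb P=\mathbb A*\dot{\mathbb M}$ is $\lambda^+$-c.c. By (F4), it makes $\lambda$ a strong limit cardinal of cofinality $\kappa$. By Propositions 5.1 and 6.2, it forces (A) and (B).

Lemma 2.1 gives an intermediate generic extension in which $\mathfrak r_\lambda=\mathfrak u_\lambda=\chi$, $2^\lambda=\theta$ and $\operatorname{cf}\lambda=\kappa$. This model has the same bounded subsets of $\lambda$ as the full extension, so $\lambda$ is a strong limit cardinal in it. All the forcing used, including the preparation, is $\lambda^+$-c.c. So cardinals and cofinalities above $\lambda$ are preserved. ∎

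*Proof of Theorem 2.* We may assume GCH in the ground model, since it can be forced while preserving a supercompact cardinal. Take $\kappa=\omega$, $\chi=\lambda^{+m}$ and $\theta=\lambda^{+n}$. By Lemma 3.2, we may choose $A^*$ so that $2^\alpha=\alpha^{+n+1}$, and hence $\tau(\alpha)^+=\alpha^{+n+3}$, for all $\alpha\in A^*$.

By (F4), the $\lambda^+$-c.c. forcing $\mathbb P=\mathbb A*\dot{\mathbb L}$ makes $\lambda=\aleph_\omega$ a strong limit cardinal. By Propositions 5.1 and 6.2, it forces (A) and (B). The intermediate model given by Lemma 2.1 has the same bounded subsets of $\lambda$, so there too $\lambda=\aleph_\omega$ is a strong limit. In that model,
$$\mathfrak r_{\aleph_\omega}=\mathfrak u_{\aleph_\omega}=\aleph_{\omega+m}\qquad\text{and}\qquad2^{\aleph_\omega}=\aleph_{\omega+n}.\qquad∎$$

The base constructed in Lemma 2.1 generates its ultrafilter under ordinary inclusion. So both theorems also hold when $\mathfrak u_\lambda$ is defined using inclusion instead of almost inclusion.
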